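\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\advance\textwidth by 1.3in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf U}
\newcommand{\bI}{\mathbf I}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\spa}{span}
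\DeclareMathOperator{\cha}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\X}{X}

\begin{document}

\title[The PBW filtration in types $\tt B$ and $\tt D$]{The PBW filtration in types $\tt B$ and $\tt D$: relations and convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the defining relations of the PBW graded space of every irreducible finite--dimensional representation in types $\tt B_n$ and $\tt D_n$, and we prove that this space has a monomial basis indexed by the lattice points of a rational polytope. For rectangular weights in type $\tt B_n$ we prove the conjecture of Backhaus and Kus, which describes such a polytope by Dyck paths. As an application, a fixed multiple of every dominant weight is the highest weight of a favourable module.
\end{abstract}

\maketitle

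\section{Introduction}
Let $\lie g$ be a complex simple Lie algebra and $V(\lambda)$ its irreducible representation of dominant highest weight $\lambda$. The PBW filtration turns $V(\lambda)$ into a graded cyclic module $\gr V(\lambda)\cong S(\lie n^-)/\bI_\lambda$ over a polynomial ring. In types $\tt A_n$ and $\tt C_n$, Feigin, Fourier and Littelmann found generators of $\bI_\lambda$ and a monomial basis indexed by the lattice points of a polytope \cite{FFLA,FFLC}. Gornitskii found such bases for $\tt G_2$ and $\tt D_4$ \cite{GG,GD}. According to conjectures of Vinberg, they should exist in every type and come from the slices of a polyhedral cone (see \cite[Section 1]{GBD}).

For $\tt B_n$ the problem was taken up by Backhaus and Kus \cite{BK}. They obtained a basis for all weights of $\tt B_3$, and a basis together with the relations for $\lambda=m\omega_i$ when $i\leq 3$ or $n\leq 4$. They also conjectured the answer for all $m\omega_i$. Multiples of certain fundamental weights are treated in \cite{BD} as well. The later results which cover all orthogonal weights concern other filtrations. Makhlin's bases \cite{Mak} are compatible with a weighted degree, for which the graded algebra is not commutative. Gornitskii's bases \cite{GBD} use a monomial order which does not refine the PBW degree. Partial abelianizations of this kind are related to Demazure modules in \cite{EFFS,Fou}.

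Here we treat the PBW filtration itself, for all ranks and all weights. The notation in the following theorem is explained in Sections~\ref{sec2}--\ref{sec4}.

\begin{thmA}
Let $\lie g$ be of type $\tt B_n$ or $\tt D_n$. There is a rational polyhedral cone whose slices $P(\lambda)$, $\lambda\in P^+$, are polytopes, with sets of lattice points $S(\lambda)$, such that the following holds.
\begin{enumerate}
\item The vectors $\X^{\bs}v_\lambda$, $\bs\in S(\lambda)$, are a basis of $\gr V(\lambda)$ and of $V(\lambda)$.
\item The ideal of relations is
$$\bI_\lambda=S(\lie n^-)\Big(\bu(\lie n^+)\circ\spa\big\{x_{-\beta}^{\lambda(\beta^\vee)+1}\mid\beta\in R^+\big\}\Big).$$
\item In type $\tt B_n$ we have $\cha_q\gr V(\lambda)=\sum_{\bs\in S(\lambda)}e^{\lambda-\wt(\bs)}q^{|\bs|}$.
\item There is a finite set $\Pi\subset P^+$ such that every $S(\lambda)$ is the union of the Minkowski sums $S(\mu_1)+\dots+S(\mu_k)$ with $\mu_j\in\Pi$ and $\mu_1+\dots+\mu_k=\lambda$.
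\item There is $m_0\geq1$, depending only on $\lie g$, such that $P(m_0\lambda)$ is normal and $V(m_0\lambda)$ is favourable for all $\lambda\in P^+$.
\end{enumerate}
\end{thmA}

In type $\tt B_n$ the $\X^{\bs}$ are monomials in root vectors, so that Conjectures $1'$ and $2$ of \cite{GBD} hold for a homogeneous order. In type $\tt D_n$ the two root vectors $x_{-(\varepsilon_a\pm\varepsilon_n)}$ are replaced, for each $a<n$, by their sum and difference. Part (2) does not depend on this choice.

We show that the inequalities of $P(\lambda)$ belong to an explicit finite list, but we do not decide which members of the list occur. Nor do we prove that $\gr V(\lambda+\mu)$ embeds into $\gr V(\lambda)\otimes\gr V(\mu)$ for arbitrary $\lambda,\mu$. For rectangular weights we obtain both explicit inequalities and the embedding.

\begin{thmB}
Let $\lie g$ be of type $\tt B_n$ and $1\leq i\leq n$. For all $m,m'\in\Z_+$ the lattice points of the Dyck path polytope $P(\bD,m\omega_i)$ of \cite{BK} index a basis of $\gr V(m\omega_i)$, and
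$$\gr V((m+m')\omega_i)\cong S(\lie n^-)(v_{m\omega_i}\otimes v_{m'\omega_i})\subseteq\gr V(m\omega_i)\otimes\gr V(m'\omega_i).$$
All four parts of \cite[Conjecture 4.3]{BK} hold.
\end{thmB}

For $i\geq3$ the embedding was conjectured only for even $m'$. The approach proposed in \cite{BK} goes through a Minkowski identity, and we show that this identity fails for $n=i=8$.

Our proofs do not count lattice points. We show instead that the semigroup of essential monomials is saturated and finitely generated as soon as the single point $(2\rho;1,\dots,1)$ is interior to its cone. This is a counterpart to a theorem of Steinert \cite{St}, who assumes saturation and finite generation and deduces that the anticanonical polytope has a unique interior lattice point. The proof uses the effect of the trace of Frobenius on leading monomials, an idea taken from Knutson \cite{Kn}. The products of minors with which we verify the criterion resemble those of Lauritzen and Thomsen in type $\tt A_n$ \cite{LT}. The relations are then read off from the boundary of the degenerate flag variety.

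The paper is organized as follows. Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} describes the dual of $\gr V(\lambda)$ as a space of polynomials. The polytopes are constructed in Section~\ref{sec4} and the relations are determined in Section~\ref{sec5}. Section~\ref{sec6} contains the proof of Theorem B, and Section~\ref{sec7} deals with favourable modules.

\section{Preliminaries}\label{sec2}
We write $\Z_+$ and $\R_+$ for the non--negative integers and reals, $|\bs|$ for the sum of the entries of a vector $\bs$, and $\mathbf 1=(1,\dots,1)$. A lattice polytope $P$ is \emph{normal} if for all $k\geq 1$ every lattice point of $kP$ is a sum of $k$ lattice points of $P$.

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a simple Lie algebra of rank $n$, with its split $\Q$--structure, and put $\lie b=\lie h\oplus\lie n^+$. Let $T\subset B\subset G$ be the corresponding groups, with $G$ simply connected. We use the standard symbols $R^+$, $\alpha_j$, $\omega_j$, $P^+$, $\rho$, $\theta$ and $W$ for the positive roots, simple roots, fundamental weights, dominant integral weights, half sum of positive roots, highest root and Weyl group. A root vector of weight $\beta$ is denoted by $x_\beta$.

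For $\emptyset\neq J\subseteq\{1,\dots,n\}$ let $R_J^+$ consist of the positive roots involving some $\alpha_j$ with $j\in J$, and set
$$\lie n_J^-=\bigoplus_{\beta\in R_J^+}\tC x_{-\beta},\qquad P_J=\bigoplus_{j\in J}\Z\omega_j,\qquad P_J^+=P_J\cap P^+,\qquad \kappa_J=\sum_{\beta\in R_J^+}\beta.$$
We have $\lie g=\lie n_J^-\oplus\lie p_J$, where $\lie p_J$ is the Lie algebra of a parabolic subgroup $Q_J\supseteq B$.

\subsection{}\label{orth}
Let $N=2n+1$ in type $\tt B_n$ ($n\geq2$) and $N=2n$ in type $\tt D_n$ ($n\geq 4$), and put $r=\lfloor (N-1)/2\rfloor$. We realize $\lie g=\lie{so}_N$ by the symmetric form on $\tC^N$ with
$$(e_a,e_{N+1-a})=1\ \ (a\leq r),\qquad (e_{r+1},e_{r+1})=1,\qquad (e_{r+2},e_{r+2})=-1\ \text{ if $N$ is even},$$
and all other products zero. This form is split over $\Q$. For $a\leq r$ the vector $e_a$ has weight $\varepsilon_a$, and $\lie b$ is the stabilizer of the subspaces $U_k=\spa\{e_1,\dots,e_k\}$, $k\leq r$. Put $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$ for $0\leq k\leq r$. Then $V(\varpi_k)=\bigwedge^k\tC^N$. We have $\varpi_k=\omega_k$ for $1\leq k<r$, while $\varpi_r$ equals $2\omega_n$ in type $\tt B_n$ and $\omega_{n-1}+\omega_n$ in type $\tt D_n$.

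The linear functions $z_{a,b}(\zeta)=(\zeta e_a,e_b)$ on $\lie g$ form a skew--symmetric matrix. Consider the sets of \emph{cells}
$$\Omega=\{(a,b)\mid 1\leq a<b\leq N-a\},\qquad \Omega_k=\{(a,b)\in\Omega\mid a\leq k,\ b\leq N-k\}.$$
We call $a$ the row and $b$ the column of $(a,b)$. The $z_{a,b}$ with $(a,b)\in\Omega$ are coordinates on $\lie n^-\cong\lie g/\lie b$. Those with $(a,b)\in\Omega_k$ are coordinates on the quotient of $\lie g$ by the stabilizer of $U_k$. We always use the basis of $\lie n^-$ dual to these coordinates. In type $\tt B_n$ the basis vector of the cell $(a,b)$ is a root vector of weight $-(\varepsilon_a+\varepsilon_b)$, where $\varepsilon_{n+1}=0$ and $\varepsilon_{N+1-b}=-\varepsilon_b$.

\section{PBW filtration and graded spaces}\label{sec3}

\subsection{}
Let $\bu(\lie n^-)_s$ be the span of the products of at most $s$ elements of $\lie n^-$. The PBW filtration is given by $V(\lambda)_s=\bu(\lie n^-)_sv_\lambda=\bu(\lie g)_sv_\lambda$, and $\gr V(\lambda)=\bigoplus_sV(\lambda)_s/V(\lambda)_{s-1}$. In the graded character $\cha_q$ the summand of index $s$ is counted with the factor $q^s$. If $\lambda\in P_J^+$, the filtration is stable under $Q_J$.

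The space $\gr V(\lambda)$ is a cyclic module over $S(\lie n^-)=S(\lie g/\lie b)$, and its annihilator $\bI_\lambda$ is $B$--stable. Write $\circ$ for the action of $\bu(\lie n^+)$ on $S(\lie g/\lie b)$. Then
$$\bI'_\lambda:=S(\lie n^-)\Big(\bu(\lie n^+)\circ\spa\big\{x_{-\beta}^{\lambda(\beta^\vee)+1}\mid\beta\in R^+\big\}\Big)\subseteq\bI_\lambda.$$

\subsection{}\label{dual}
The algebra $S(\lie g/\lie b)$ acts on polynomial functions on $\lie g/\lie b$ by differentiation. Let $F(\lambda)\subseteq F'(\lambda)$ be the spaces of polynomials killed by $\bI_\lambda$ and $\bI'_\lambda$ respectively. They are dual to the finite--dimensional quotients by these ideals. Explicitly, $F(\lambda)$ consists of the functions $z\mapsto\xi(\exp(z)v_\lambda)$ with $\xi\in(\gr V(\lambda))^*$. For $\lambda\in P_J^+$ they factor through $\lie g/\lie p_J\cong\lie n_J^-$. In this case we also consider the space of polynomials on $\lie n_J^-$ coming from $V(\lambda)$ itself:
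$$A_J(\lambda)=\{\zeta\mapsto\xi(\exp(\zeta)v_\lambda)\mid\xi\in V(\lambda)^*\}.$$

\begin{lem}\mbox{}
\begin{enumerate}
\item[(i)] $F(\lambda)$ is spanned by the lowest homogeneous components of the elements of $A_J(\lambda)$.
\item[(ii)] We have $F(\lambda)F(\mu)\subseteq F(\lambda+\mu)$. If equality holds, then $\gr V(\lambda+\mu)$ is isomorphic to the submodule $S(\lie n^-)(v_\lambda\otimes v_\mu)$ of $\gr V(\lambda)\otimes\gr V(\mu)$.
\item[(iii)] A polynomial lies in $F'(\lambda)$ if and only if, for each $\beta\in R^+$, it has degree at most $\lambda(\beta^\vee)$ on every affine line with direction in $Bx_{-\beta}\subset\lie g/\lie b$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\xi\in V(\lambda)^*$ vanishes on $V(\lambda)_{s-1}$ but not on $V(\lambda)_s$. The lowest component of its function is $\xi(\zeta^sv_\lambda)/s!$, which is the element of $F(\lambda)$ given by the induced form on $V(\lambda)_s/V(\lambda)_{s-1}$. This proves (i). The embedding $V(\lambda+\mu)\subseteq V(\lambda)\otimes V(\mu)$ induces a map $\gr V(\lambda+\mu)\to\gr V(\lambda)\otimes\gr V(\mu)$ with image $S(\lie n^-)(v_\lambda\otimes v_\mu)$. Its transpose is the multiplication of polynomials, which gives (ii). Part (iii) holds because $\bu(\lie n^+)\circ x_{-\beta}^k$ is the span of the $(bx_{-\beta})^k$, $b\in B$.
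\end{proof}

\subsection{}\label{ess}
Fix $J$ and an ordered basis $x_1,\dots,x_d$ of $\lie n_J^-$ defined over $\Q$, with dual coordinates $z_1,\dots,z_d$. Write $\X^{\bs}=x_1^{s_1}\cdots x_d^{s_d}$. If the $x_j$ are root vectors, the weight of $\X^{\bs}$ is denoted by $-\wt(\bs)$. We use the homogeneous monomial order
$$\bs\prec\bt\iff |\bs|<|\bt|,\ \text{ or $|\bs|=|\bt|$ and the first non--zero entry of $\bs-\bt$ is positive.}$$
Following Vinberg, call $\bs$ \emph{essential} for $\lambda\in P_J^+$ if $\X^{\bs}v_\lambda\notin\spa\{\X^{\bt}v_\lambda\mid\bt\prec\bs\}$. As the order refines the degree, this condition is the same in $V(\lambda)$ and in $\gr V(\lambda)$. The set $\es(\lambda)$ of essential exponents therefore indexes a basis of both spaces.

For a polynomial $f\neq0$ let $\nu(f)$ be its smallest exponent. If $f$ is homogeneous, one finds $\nu(f)$ by maximizing the power of $z_1$, then that of $z_2$, and so on. The expansion $\xi(\exp(z)v_\lambda)=\sum_{\bs}\xi(\X^{\bs}v_\lambda)z^{\bs}/\bs!$ in $\gr V(\lambda)$ and Lemma~\ref{dual} give the well--known description (cf.\ \cite[Section 2]{GBD})
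\begin{equation}\label{val}
\es(\lambda)=\nu(F(\lambda)\setminus 0)=\nu(A_J(\lambda)\setminus 0).
\end{equation}
Hence
$$\Gamma=\{(\lambda,\bs)\mid\lambda\in P_J^+,\ \bs\in\es(\lambda)\}$$
is a subsemigroup of the lattice $\Lambda=P_J\times\Z^d$. It generates $\Lambda$, since $0$ is always essential and all unit vectors are essential for $\sum_{j\in J}\omega_j$. Moreover, $\es(\lambda)$ is closed under lowering entries, because a relation in $\gr V(\lambda)$ can be multiplied by any monomial. Let $C\subset\Lambda\otimes\R$ be the closed convex cone spanned by $\Gamma$, and put
$$\gamma_0=(\kappa_J,\mathbf 1)\in\Lambda.$$

\subsection{}\label{minors}
Let $\lie g=\lie{so}_N$ and $1\leq k\leq r$. Write $Z_a=(z_{a,b})_b$ for the $a$--th row of the matrix of coordinates, and define
$$\phi_k(w,w')=\sum_{k<b,b'\leq N-k}(e_b,e_{b'})\,w_bw'_{b'}.$$

\begin{lem}
The space $F(\varpi_k)$ contains all minors of the matrix $(z_{a,b})_{a\leq k,\,b\leq N-k}$ and the quadrics $\phi_k(Z_a,Z_a)$, $a\leq k$.
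\end{lem}
\begin{proof}
For $\zeta\in\lie n^-$ the space $\exp(\zeta)U_k$ has a unique basis $w_1,\dots,w_k$ with $w_a\in e_a+\spa\{e_b\mid b>k\}$. For $b\leq N-k$ the function $\tilde z_{a,b}=(w_a,e_b)$ equals $z_{a,b}$ up to terms of degree at least two. The minors of $(\tilde z_{a,b})$ are Pl\"ucker coordinates of $\exp(\zeta)v_{\varpi_k}=w_1\wedge\dots\wedge w_k$, so their lowest components lie in $F(\varpi_k)$. This gives the minors. Since $w_a$ is isotropic, $2\tilde z_{a,a}=-\phi_k(\tilde Z_a,\tilde Z_a)$, which gives the quadrics.
\end{proof}

We identify a set of cells with the product of its coordinates and with the exponent of this product. An \emph{antichain} is a set of cells $(a_1,b_1),\dots,(a_p,b_p)$ with $a_1<\dots<a_p$ and $b_1<\dots<b_p$. The \emph{column order} lists the cells $(a,b)$ by decreasing $b$, and for equal $b$ by decreasing $a$. If the coordinates occurring in the minor of an antichain are listed in column order, then
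\begin{equation}\label{lead}
\nu\big(\det(z_{a_j,b_{j'}})_{j,j'}\big)=z_{a_1,b_1}\cdots z_{a_p,b_p}.
\end{equation}
Indeed, the first of these coordinates is $z_{a_p,b_p}$. It occurs only once in the submatrix, and we can use induction on $p$.

\section{Polytopes and PBW bases}\label{sec4}

\subsection{}\label{mainpoly}
For $\lie g=\lie{so}_N$ and $J=\{1,\dots,n\}$ we order the coordinates as follows:
\begin{equation}\label{order}
z_{r,r+1},\ z_{r-1,r+1},\ \dots,\ z_{1,r+1},\quad\text{then all the others in column order.}
\end{equation}
In type $\tt B_n$ this means that the short roots come first.

\begin{thm}
There is a set $\mathbf E$ of pairs $(\bc,h)$, with $\bc\in\Z_+^{\Omega}$ and $h\in\sum_j\Z_+\alpha_j^\vee$, such that for every $\lambda\in P^+$ the set $\es(\lambda)$ is the set $S(\lambda)$ of lattice points of the polytope
$$P(\lambda)=\{\bs\in\R_+^\Omega\mid\langle\bc,\bs\rangle\leq\lambda(h)\text{ for all }(\bc,h)\in\mathbf E\}.$$
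Every $(\bc,h)\in\mathbf E$ satisfies $|\bc|=2\rho(h)-1$ and $\varpi_k(h)\leq2^k$ for $1\leq k\leq r$. In particular, $\mathbf E$ is finite.
\end{thm}

\subsection{}\label{crit}
We deduce the theorem from the following lemma. In parts (i) and (ii) the simple Lie algebra, the set $J$ and the ordered basis are arbitrary.

\begin{lem}\mbox{}
\begin{enumerate}
\item[(i)] If $u\in\Lambda\cap\inn C$, then $u-\gamma_0\in\Gamma$.
\item[(ii)] Suppose that $\gamma_0\in\inn C$. Then $\Gamma=C\cap\Lambda$. The cone $C$ is cut out by the inequalities $s_j\geq0$ and finitely many inequalities $\langle\bc,\bs\rangle\leq\lambda(h)$, where $\bc\in\Z_+^d$, $h\in\sum_{j\in J}\Z_+\alpha_j^\vee$ and $|\bc|=\kappa_J(h)-1$.
\item[(iii)] For $\lie{so}_N$ with the order \eqref{order} we have $\gamma_0\in\inn C$. Every linear form $\ell$ which is non--negative on $\Gamma$ satisfies $\ell(\varpi_k,0)\leq2^k\ell(\gamma_0)$ for $1\leq k\leq r$.
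\end{enumerate}
\end{lem}

\begin{cor}
Suppose that $\gamma_0\in\inn C$. Then $\Gamma$ is finitely generated, and for $\lambda\in P_J^+$ the slice $P(\lambda)=\{\bs\mid(\lambda,\bs)\in C\}$ is a rational polytope with set of lattice points $\es(\lambda)$. There is $m_0\geq1$ such that all $P(m_0\lambda)$ are normal.
\end{cor}
\begin{proof}
By (ii) and Gordan's lemma, $\Gamma$ is finitely generated. The rational polyhedron $P(\lambda)$ contains $0$ and has finitely many lattice points, so it is bounded. Its vertices solve integral linear systems whose matrices come from a finite set independent of $\lambda$. Hence there is $m_1\geq 1$ such that $P(m_1\lambda)$ is a lattice polytope for all $\lambda$. If $P$ is a lattice polytope, then $kP$ is normal for every positive integer $k\geq\dim P-1$ \cite[Theorem 1.3.3]{BGT}. So we can take $m_0=dm_1$.
\end{proof}

Theorem~\ref{mainpoly} and parts (1), (3) and (4) of Theorem A follow at once.

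\subsection{Proof of Lemma~\ref{crit} (i)}
Write $u-\gamma_0=(\lambda,\bs)$ and $\kappa=\kappa_J$. Since $u$ is interior, $\bs\in\Z_+^d$. Choose a finite set $\Sigma\subset\Gamma$ which generates the group $\Lambda$ and whose cone contains $u$ in its interior. Some multiple $ku$, $k\geq1$, is a combination of all elements of $\Sigma$ with positive integer coefficients. Each of the vectors $ju-\gamma_0$, $0\leq j<k$, is an integer combination of them. Therefore
\begin{equation}\label{pu}
pu-\gamma_0=\big(p(\lambda+\kappa)-\kappa,\ p\bs+(p-1)\mathbf 1\big)\in\Z_+\Sigma\quad\text{for all large $p$.}
\end{equation}

The exponential map identifies $\lie n_J^-$ with the open cell of $G/Q_J$, whose complement is the union of the Schubert divisors $D_j$, $j\in J$. For $\mu\in P_J$ put $D_\mu=\sum_j\mu(\alpha_j^\vee)D_j$. By the Borel--Weil theorem, $H^0(G/Q_J,\cO(D_\mu))$ is $A_J(\mu)$ if $\mu$ is dominant and zero otherwise. The form $dz=dz_1\wedge\dots\wedge dz_d$ has divisor $-D_\kappa$. Indeed, its divisor is canonical and supported on the $D_j$, and these freely generate the Picard group.

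All these data are defined over $\Q$. By \eqref{val} we can choose for each $(\mu,\bt)\in\Sigma$ a polynomial in $A_J(\mu)$ with rational coefficients and smallest term $z^{\bt}$. Let $p$ be a prime so large that \eqref{pu} holds and that the variety, the cell, the divisors and these finitely many sections have good reduction modulo $p$. By generic base change we may also assume that, for our fixed $\lambda$, the values of $\nu$ on the non--zero sections of $\cO(D_\lambda)$ are the same in characteristics $0$ and $p$.

We now work over $\overline{\mathbb F}_p$. By \eqref{pu}, a product of the chosen polynomials is a section $f$ of $\cO(pD_{\lambda+\kappa}-D_\kappa)$ with $\nu(f)=p\bs+(p-1)\mathbf 1$. Thus $f\,dz$ is a global section of $\omega(pD_{\lambda+\kappa})$, where $\omega$ is the canonical sheaf. On a smooth variety the trace of Frobenius is an $\cO$--linear map $\mathrm{Fr}_*\omega\to\omega$, given in coordinates by
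$$\Big(\sum_{\bt}f_{\bt}z^{\bt}\Big)dz\longmapsto\Big(\sum_{\bt}f_{p\bt+(p-1)\mathbf 1}^{1/p}\,z^{\bt}\Big)dz$$
(see \cite[Section 1.3]{BrK}). By the projection formula it sends $f\,dz$ to a global section $f'dz$ of $\omega(D_{\lambda+\kappa})$. So $f'$ is a section of $\cO(D_\lambda)$. The map $\bt\mapsto p\bt+(p-1)\mathbf 1$ preserves $\prec$, and hence $f'\neq0$ and $\nu(f')=\bs$. By the choice of $p$, a section with this value exists in characteristic zero. Thus $\lambda$ is dominant and $\bs\in\es(\lambda)$.\qed

\subsection{Proof of Lemma~\ref{crit} (ii)}
If $u\in C\cap\Lambda$, then $u+\gamma_0\in\inn C$, and $u\in\Gamma$ by (i).

A closed convex set with non--empty interior is the intersection of its tangent half--spaces, that is, of those bounded by the unique supporting hyperplane at some boundary point \cite[Theorem 18.8]{Ro}. Let $\{\ell\geq0\}$ be tangent to $C$ at $y$, and normalize $\ell(\gamma_0)=1$. We claim that $\ell(\Lambda)=\Z$.

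Otherwise there is $u\in\Lambda$ with $0<\ell(u)<1$. By the uniqueness of the supporting hyperplane, the open convex cone $\inn C-\R_+y$ equals $\{\ell>0\}$. So for all large $t$ a ball of fixed radius around $u+ty$ lies in $C$. By Dirichlet's approximation theorem there are arbitrarily large $t$ for which $ty$ is arbitrarily close to a point $y'\in\Lambda$. As $\ell(y)=0$, we obtain a lattice point $u+y'\in\inn C$ with $\ell(u+y')<1$. Then $\ell(u+y'-\gamma_0)<0$, which contradicts (i). This proves the claim.

Since $\gamma_0$ is interior, the forms which are non--negative on $C$ and equal to $1$ at $\gamma_0$ form a bounded set. Only finitely many of them are integral, and these cut out $C$. Write one of them as
$$\ell(\lambda,\bs)=\lambda(h)-\langle\bc,\bs\rangle+\langle\bc',\bs\rangle,$$
where $\bc,\bc'\in\Z_+^d$ have disjoint supports. We have $\omega_j(h)=\ell(\omega_j,0)\in\Z_+$ for $j\in J$. As $\es(\lambda)$ is closed under lowering entries, the form $\lambda(h)-\langle\bc,\bs\rangle$ is also non--negative on $\Gamma$. Its value at $\gamma_0$ is $1-|\bc'|$. So either $\bc'=0$, or this form is zero and $\ell$ is a coordinate $s_j$.\qed

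\subsection{Proof of Lemma~\ref{crit} (iii)}
Put $M=N-1$, and let $\hat b=b$ for $b\leq r$ and $\hat b=b+1$ for $b>r$. The cells outside column $r+1$ are the $(a,\hat b)$ with $1\leq a<b\leq M-a$. They are partitioned into the antichains
$$\Theta_j=\{(a,\widehat{a+j})\mid a\geq 1,\ 2a+j\leq M\},\qquad j\geq1.$$
For $1\leq k<M/2$ we have $\Theta_{M-2k}\subseteq\Omega_k$. For $1\leq k\leq r$ the set $\Theta_{M-2k+1}$ has the rows $1,\dots,k-1$ and lies in $\Omega_{k-1}\cap\Omega_k$; it is empty for $k=1$. Let $\delta_k$ be the exponent of $z_{k,r+1}$. For these ranges of $k$ the following points belong to $\Gamma$:
$$\gamma'_k=(\varpi_k,\Theta_{M-2k}),\qquad(\varpi_{k-1},\Theta_{M-2k+1}),\qquad\gamma_k=(\varpi_k,\Theta_{M-2k+1}+\delta_k),\qquad(\varpi_k,2\delta_k).$$
For the first two this follows from Lemma~\ref{minors} and \eqref{lead}. For the third, add row $k$ and column $r+1$ to the minor of $\Theta_{M-2k+1}$. By \eqref{order} the first coordinate in the enlarged minor is $z_{k,r+1}$, and it occurs once. The last point comes from the quadric $\phi_k(Z_k,Z_k)=z_{k,r+1}^2+\cdots$.

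The points $\gamma_k$ and $\gamma'_k$ together use every cell exactly once. In the sum of their weights the coefficient of $\varepsilon_a$, $a\leq r$, is $(\lfloor M/2\rfloor-a+1)+(\lceil M/2\rceil-a)=N-2a$, so this sum is $2\rho$. Hence
$$\gamma_0=\sum_{1\leq k\leq r}\gamma_k+\sum_{1\leq k<M/2}\gamma'_k\in\Gamma.$$
Let $\ell$ be non--negative on $\Gamma$ and put $h_k=\ell(\varpi_k,0)$. The identity
$$2\gamma_k=(\varpi_k,2\delta_k)+2(\varpi_{k-1},\Theta_{M-2k+1})+(\varpi_k-2\varpi_{k-1},0)$$
gives $h_k\leq2h_{k-1}+2\ell(\gamma_k)$. Since $h_0=0$, we get
$$h_k\leq2^k\big(\ell(\gamma_1)+\dots+\ell(\gamma_k)\big)\leq2^k\ell(\gamma_0).$$

Now suppose that $\ell(\gamma_0)=0$. Every $\omega_j$ is a summand of some $\varpi_k$ and $\ell(\omega_j,0)\geq0$, so $\ell(\omega_j,0)=0$ for all $j$. For each unit vector $\delta$ we then have $\ell(0,\delta)=\ell(\rho,\delta)\geq0$, and these numbers add up to $\ell(\gamma_0)=0$. Thus $\ell=0$. So no supporting hyperplane of $C$ contains $\gamma_0$, which means that $\gamma_0\in\inn C$.\qed

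\section{Generators and relations}\label{sec5}

\subsection{}\label{mainrel}
In this section $\lie g$ is any simple Lie algebra and $J=\{1,\dots,n\}$. We assume that $\gamma_0\in\inn C$ for some ordered basis as in Section~\ref{ess}. By Lemma~\ref{crit} (iii) this covers the types $\tt B_n$ and $\tt D_n$, so the next result gives part (2) of Theorem A.

\begin{thm}
Under this assumption $\bI_\lambda=\bI'_\lambda$ for all $\lambda\in P^+$.
\end{thm}

\subsection{}\label{boundary}
Suppose first that $\lambda$ is regular and $P(\lambda)$ is normal. Put $\mathbb A=\lie g/\lie b$, and let $Y\subseteq\mathbb P(\gr V(\lambda))$ be the degenerate flag variety, that is, the closure of the image of $z\mapsto[\exp(z)v_\lambda]$, $z\in\mathbb A$. Since $F(\lambda)$ contains $1$ and all linear forms, this map identifies $\mathbb A$ with the complement of a hyperplane section of $Y$. The connected group $H=\mathbb A\rtimes B$ acts on $\gr V(\lambda)$ and on $Y$, and it acts on $\mathbb A$ by affine maps. For $w\in W$ let $y_w\in\mathbb P(\gr V(\lambda))$ be the line of weight $w\lambda$.

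\begin{lem}\mbox{}
\begin{enumerate}
\item[(i)] The homogeneous coordinate ring of $Y$ is $\bigoplus_{m\geq 0}F(m\lambda)$, and it is normal. In particular, $Y$ is normal and $H^0(Y,\cO(1))=F(\lambda)$.
\item[(ii)] Every smooth point of $Y$ lies in an orbit $Hy_w$. If $y_w$ is a smooth point, then the weights of $T$ on its tangent space are the $-w\beta$, $\beta\in R^+$, each with multiplicity one.
\item[(iii)] For every irreducible component $D$ of $Y\setminus\mathbb A$ there is $\beta\in R^+$ such that $x_{-\beta}^{\lambda(\beta^\vee)}v_\lambda\neq0$ in $\gr V(\lambda)$ and the $H$--orbit of $[x_{-\beta}^{\lambda(\beta^\vee)}v_\lambda]$ is dense in $D$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{mainrel}]
We have to show that $F'(\lambda)=F(\lambda)$. Let $0\neq f\in F'(\lambda)$, and assume first that $\lambda$ is as in the lemma. Regard $f$ as a rational section of $\cO(1)$ which is regular on $\mathbb A$. By (i) it suffices to exclude a pole along a component $D$ of $Y\setminus\mathbb A$.

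Suppose that there is one. Take $\beta$ as in (iii), put $y=[x_{-\beta}^{\lambda(\beta^\vee)}v_\lambda]$, and choose a section $\xi\in F(\lambda)$ with $\xi(y)\neq0$. For general $g\in H$ the rational function $\xi/f$ is regular and zero at $gy$, while $\xi(gy)\neq0$ and $f(g\cdot0)\neq0$. Consider the line $t\mapsto g\cdot(tx_{-\beta})$ in $\mathbb A$. Its direction lies in $Bx_{-\beta}$ and it tends to $gy$ as $t\to\infty$. On this line $\xi$ is a non--zero multiple of $\xi(g\exp(tx_{-\beta})v_\lambda)$, so it has degree exactly $\lambda(\beta^\vee)$. As $\xi/f$ tends to zero, $f$ has larger degree. This contradicts Lemma~\ref{dual} (iii).

Now let $\lambda$ be arbitrary. For $m\geq1$ the weight $\mu=m_0(m\lambda+\rho)$ is regular, and $P(\mu)$ is normal by Corollary~\ref{crit}. Lemma~\ref{dual} (iii) shows that $f^{m_0m}\in F'(\mu)=F(\mu)$. Hence $(\lambda+\rho/m,\nu(f))\in C$. Letting $m\to\infty$ we get $(\lambda,\nu(f))\in C\cap\Lambda=\Gamma$. Therefore
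$$\dim F'(\lambda)=|\nu(F'(\lambda)\setminus0)|\leq|\es(\lambda)|=\dim F(\lambda),$$
and the two spaces coincide.
\end{proof}

\subsection{Proof of Lemma~\ref{boundary} (i)}
By \eqref{val}, the initial algebra of $\bigoplus_mF(m\lambda)$ for the lexicographic order is the semigroup algebra of the lattice points in the cone over $P(\lambda)$. This algebra is normal, and it is generated in degree one because $P(\lambda)$ is normal. Hence $\bigoplus_mF(m\lambda)$ is generated by $F(\lambda)$, so it is the coordinate ring of $Y$. An algebra whose initial algebra is finitely generated and normal is itself normal \cite[Corollary 2.3]{CHV}.\qed

\subsection{Proof of Lemma~\ref{boundary} (ii)}
Let $O=\tC[[t]]$ and $K=\tC((t))$. The lattice
$$\mathcal V=\sum_{s\geq0}V(\lambda)_s\otimes t^sO\subset V(\lambda)\otimes K$$
satisfies $\mathcal V/t\mathcal V=\gr V(\lambda)$. Let $\mathcal Y\subset\mathbb P(\mathcal V)$ be the closure of the highest weight orbit $(G/B)_K$. It is flat over $O$. For $\zeta\in\lie n^-$ the vector $\exp(t\zeta)v_\lambda\in\mathcal V$ reduces to $\exp(\zeta)v_\lambda\in\gr V(\lambda)$, so the special fibre contains $Y$. By (i) both have the Hilbert polynomial $m\mapsto\dim V(m\lambda)$. Thus the special fibre equals $Y$ as a scheme.

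Let $y$ be a smooth point of $Y$. Then $\mathcal Y$ is smooth over $O$ at $y$, and by Hensel's lemma $y$ is the specialization in $\mathcal Y$ of a point $x\in(G/B)(K)$. Since $G/B$ is projective, $x$ also has a limit $x(0)$ in $G/B$. Write $x(0)=b_0wB$ with $b_0\in B$ and $w\in W$. Then $x$ lies in the open set $b_0w\exp(\lie n^-)B/B$, with coordinates divisible by $t$. Therefore $x=gwB$ for some $g\in G(O)$ with $g(0)\in B$.

Such an element factors as $g=\exp(t\zeta)b$ with $\zeta\in\lie n^-\otimes O$ and $b\in B(O)$. It preserves $\mathcal V$ and acts on $\mathcal V/t\mathcal V$ as $(\zeta(0),b(0))\in H$. The point $wB$ specializes in $\mathcal Y$ to $y_w$. Hence $y\in Hy_w$.

If $y_w$ is smooth, then $\mathcal Y$ is smooth along the $T$--fixed section defined by $wB$. The relative tangent space along this section is a free $O$--module with an action of $T$. So its weights at $y_w$ are those of the tangent space of $G/B$ at $wB$.\qed

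\subsection{Proof of Lemma~\ref{boundary} (iii)}
The component $D$ is an $H$--stable divisor, and it meets the smooth locus because $Y$ is normal. Since $W$ is finite, (ii) shows that some orbit $Hy_w$ is dense in $D$. Consequently $y_w$ is a smooth point of both $Y$ and $D$, and it lies on no other component of $Y\setminus\mathbb A$.

By (ii) the weight of the normal line to $D$ at $y_w$ is $\pm\beta$ for some $\beta\in R^+$, and no other tangent weight is proportional to $\beta$. Let $T'$ be the identity component of $\ker\beta\subset T$. The fixed locus of $T'$ in $Y$ is smooth at $y_w$, and its tangent space is the line of weight $\pm\beta$. Its component through $y_w$ is therefore a curve which is not contained in $D$, and so it meets $\mathbb A$. The fixed locus of $T'$ in $\mathbb A$ is the line $\tC x_{-\beta}$. Hence $y_w$ is the point at infinity of this line, that is, $y_w=[x_{-\beta}^jv_\lambda]$ for some $j>0$. The weight $\lambda-j\beta=w\lambda$ has the same length as $\lambda$, which forces $j=\lambda(\beta^\vee)$.\qed

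\section{Dyck paths and rectangular weights}\label{sec6}
In this section $\lie g$ is of type $\tt B_n$. We fix $1\leq i\leq n$, put $J=\{i\}$ and $L=N-i$, and list the coordinates indexed by $\Omega_i$ in column order.

\subsection{}\label{rect}
We recall the polytopes of \cite[Section 4.2]{BK}; our cell $(a,b)$ is the root called $\alpha_{a,N-b}$ there. A \emph{path} is a sequence in $\Omega_i$ with steps $(a,b)\to(a+1,b)$ or $(a,b)\to(a,b-1)$. A \emph{Dyck path of type 1} is a path from $(1,L)$ to $(i,i+2)$ or from $(1,L-1)$ to $(i,i+1)$. A \emph{Dyck path of type 2} is a disjoint union of a path from $(1,L)$ to $(a,a+1)$ and a path from $(2,L)$ to $(a+1,a+2)$, where $1\leq a<i$.

The polytope $P(\bD,m\omega_i)$ consists of the $\bs\in\R_+^{\Omega_i}$ whose sum over each Dyck path is at most $m$ for type 1 and at most $m\omega_i(\theta^\vee)$ for type 2. Its set of lattice points is $S(\bD,m\omega_i)$. The precise form of Theorem B is as follows.

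\begin{thm}
Let $m,m'\in\Z_+$.
\begin{enumerate}
\item We have $\es(m\omega_i)=S(\bD,m\omega_i)$, so this set indexes a basis of $V(m\omega_i)$ and of $\gr V(m\omega_i)$.
\item The ideal $\bI_{m\omega_i}$ is generated by
$$\bu(\lie n^+)\circ\spa\big\{x_{-\theta}^{m\omega_i(\theta^\vee)+1},\ x_{-(\varepsilon_1+\varepsilon_{i+1})}^{m+1},\ x_{-\beta}\mid\beta\in R^+\setminus R_J^+\big\}.$$
\item We have $\cha_q\gr V(m\omega_i)=\sum_{\bs\in S(\bD,m\omega_i)}e^{m\omega_i-\wt(\bs)}q^{|\bs|}$.
\item We have $\gr V((m+m')\omega_i)\cong S(\lie n^-)(v_{m\omega_i}\otimes v_{m'\omega_i})\subseteq\gr V(m\omega_i)\otimes\gr V(m'\omega_i)$.
\end{enumerate}
\end{thm}

\subsection{}\label{rectlem}
Backhaus and Kus proved for all $n$, $i$ and $m$ that the monomials $\X^{\bs}$, $\bs\in S(\bD,m\omega_i)$, span the quotient of $S(\lie n^-)$ by the ideal generated by the space in (2) \cite[Lemma 4.4 (i) and Section 4.5]{BK}. This quotient surjects onto $\gr V(m\omega_i)$. Hence (1)--(3) follow from part (ii) of the next lemma. Statement (4) follows from part (iii) and Lemma~\ref{dual} (ii).

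\begin{lem}\mbox{}
\begin{enumerate}
\item[(i)] The following monomials in the cells of $\Omega_i$ are essential for $\varpi_i$:
\begin{enumerate}
\item[(a)] all antichains;
\item[(b)] $z_{a,b}z_{a',b'}$, if $b'\leq i$ or $(b,b')=(L,i+1)$;
\item[(c)] $z_{1,L}z_{a,a+1}z_{a',a'+1}$, if $a+2\leq a'\leq i$.
\end{enumerate}
\item[(ii)] We have $S(\bD,m\omega_i)\subseteq\es(m\omega_i)$.
\item[(iii)] We have $F(m\omega_i)=F(\omega_i)^m$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma~\ref{rectlem} (i)}
Part (a) follows from Lemma~\ref{minors} and \eqref{lead}. By Theorem~\ref{mainrel}, membership in $F(\varpi_i)$ can be tested on lines as in Lemma~\ref{dual} (iii). Let $\zeta\in\lie g$ be a $B$--conjugate of $x_{-\beta}$. There are three cases.
\begin{itemize}
\item If $\varpi_i(\beta^\vee)=0$, then $\zeta\in\lie p_J$, and all coordinates indexed by $\Omega_i$ vanish on $\zeta$.
\item If $\varpi_i(\beta^\vee)=1$, then $\zeta$ maps $U_i$ onto an isotropic line of $U_i^\perp/U_i$. So on $\Omega_i$ we have $z_{a,b}(\zeta)=0$ for $b\leq i$ and $z_{a,b}(\zeta)=u_aw_b$ for $b>i$, where $\phi_i(w,w)=0$.
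\item Otherwise $\varpi_i(\beta^\vee)=2$.
\end{itemize}
In every case the skew--symmetric matrix $(z_{a,b}(\zeta))$ has rank two. Hence each principal Pfaffian $\Pf_I$ of $(z_{a,b})$ has degree at most one in the direction $\zeta$.

If $I\subseteq\{1,\dots,L\}$ has at most one element larger than $i$, then $\Pf_I$ involves only cells of $\Omega_i$. The test shows that $\Pf_I\Pf_{I'}\in F(\varpi_i)$ for such $I$ and all $I'\subseteq\{1,\dots,i\}$, both of even size. For $a<b<a'<b'$ we have $\nu(\Pf_{\{a,b,a',b'\}})=z_{a,b}z_{a',b'}$. This gives (b) for $b'\leq i$ and (c) for $a'<i$.

Next define a bilinear form $\psi(w,w')=\sum\psi_{b,b'}w_bw'_{b'}$ by $\psi=2w_Lw'_{i+1}+\phi_{i+1}(w,w')$ if $i<n$ and $\psi=w_Lw'_L$ if $i=n$. Then $\psi(w,w)=\phi_i(w,w)$. For $I,I'\subseteq\{1,\dots,i\}$ of odd size consider
$$f=\sum_{i<b,b'\leq L}\psi_{b,b'}\Pf_{I\cup\{b\}}\Pf_{I'\cup\{b'\}}.$$
On a line of the second kind the quadratic coefficient of $f$ is a multiple of $\psi(w,w)=0$. So $f\in F(\varpi_i)$. Only the summand with $(b,b')=(L,i+1)$ involves column $L$, and it therefore determines $\nu(f)$. The choices $(I,I')=(\{a\},\{a'\})$ and $(\{1\},\{a,a+1,i\})$ give the remaining monomials.\qed

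\subsection{Proof of Lemma~\ref{rectlem} (ii)}
Let $\ell(\lambda,\bs)=\lambda(h)-\langle\bc,\bs\rangle$ be non--negative on $\Gamma$. Put $\eta=\varpi_i(h)$, and write $c(\Theta)$ for the sum of the entries of $\bc$ over a set $\Theta$ of cells. The diagonals $\Delta_j=\{(a,b)\in\Omega_i\mid b-a=j\}$, $1\leq j\leq L-1$, are antichains, and $\kappa_J=(L-1)\varpi_i$. Hence
\begin{equation}\label{slack}
\ell(\gamma_0)=\sum_{j=1}^{L-1}\big(\eta-c(\Delta_j)\big),
\end{equation}
and all summands are non--negative by (a). Note that $\Delta_{L-1}=\{(1,L)\}$, and that (b) gives
\begin{equation}\label{corner}
c_{1,L}+c_{a,a+1}\leq\eta\qquad(1\leq a\leq i).
\end{equation}
If $\ell(\gamma_0)=0$, then $c(\Delta_j)=\eta$ for all $j$. Subsets of antichains are antichains, so all entries of $\bc$ are non--negative. By \eqref{corner} we get $\eta=c(\Delta_1)=0$, and thus $\ell=0$. This shows that $\gamma_0\in\inn C$.

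By Lemma~\ref{crit} (ii) it is now enough to prove that $\ell(m\omega_i,\bs)\geq0$ on $P(\bD,m\omega_i)$ whenever $\ell$ is integral, $\bc$ is non--negative and $\ell(\gamma_0)=1$. By \eqref{slack} we then have $\eta\geq1$.

\textbf{Case 1:} Suppose that $\eta=1$. Then $i<n$, since $\varpi_n=2\omega_n$. By (a) the entries of $\bc$ are at most $1$, and its support contains no antichain of size two. By (b) the support avoids the columns $b\leq i$, and it does not meet both of the columns $L$ and $i+1$. So it is contained in a Dyck path of type 1, and $\langle\bc,\bs\rangle\leq m$ holds on $P(\bD,m\omega_i)$.

\textbf{Case 2:} Suppose that $\eta\geq2$. If $c_{1,L}=\eta$, then $c(\Delta_1)=0$ by \eqref{corner}, contradicting \eqref{slack}. Therefore
$$c_{1,L}=\eta-1,\qquad c(\Delta_j)=\eta\quad(1\leq j\leq L-2).$$
By \eqref{corner} the entries of $\bc$ on $\Delta_1$ are at most $1$, and by (c) any two non--zero ones are in adjacent rows. Hence $\eta=2$, and the support on $\Delta_1$ is $\{(a,a+1),(a+1,a+2)\}$ for some $a<i$. Applying (b) with second factor $z_{a,a+1}$, we see that all entries of $\bc$ are at most $1$.

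So for $j\leq L-2$ the support has exactly two cells on $\Delta_j$, say in the rows $u_j<u'_j$. By (a) it contains no antichain of size three. A cell of $\Delta_j$ in row $u$ and a cell of $\Delta_{j+1}$ in row $u'$ form an antichain unless $u'\in\{u-1,u\}$. If $u_{j+1}>u_j$ or $u'_{j+1}<u'_j-1$, then one of the support cells on $\Delta_j$ forms an antichain with both support cells on $\Delta_{j+1}$. If $u_{j+1}<u_j-1$ or $u'_{j+1}>u'_j$, the same happens with the two diagonals exchanged. Thus
$$u_j-u_{j+1}\in\{0,1\},\qquad u'_j-u'_{j+1}\in\{0,1\}\qquad(1\leq j<L-2).$$
Since $\Delta_{L-2}=\{(1,L-1),(2,L)\}$ and $c_{1,L}=1$, the support of $\bc$ is a Dyck path of type 2. Finally $\omega_i(h)=\omega_i(\theta^\vee)$, because $\varpi_i(h)=2=\varpi_i(\theta^\vee)$. So $\ell\geq0$ is one of the defining inequalities of $P(\bD,m\omega_i)$.\qed

\subsection{Proof of Lemma~\ref{rectlem} (iii)}
Consider the reductive subalgebra $\lie k=\lie{so}_{2i}=\lie k^-\oplus\lie{gl}_i\oplus\lie k^+$ of $\lie g$, where $\lie k^\pm$ is spanned by the $x_{\pm(\varepsilon_a+\varepsilon_b)}$ with $a<b\leq i$. We have $[\lie k^+,\lie g]\subseteq\lie p_J$ and $\lie k^+v_{m\omega_i}=0$. As $\lie p_J$ preserves the PBW filtration, it follows that $\lie k^+V(m\omega_i)_s\subseteq V(m\omega_i)_{s-1}$. Hence $\lie k$ acts on $\gr V(m\omega_i)$, with $\lie k^-$, $\lie{gl}_i$ and $\lie k^+$ acting in degrees $1$, $0$ and $-1$. The map in the proof of Lemma~\ref{dual} (ii) respects this action. So $F(\omega_i)^m$ is a $\lie k$--submodule of $F(m\omega_i)$.

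By complete reducibility it suffices to show that this submodule contains every weight vector $f\in F(m\omega_i)$ which is killed by $\lie k^-$ and by the nilradical of a fixed Borel subalgebra of $\lie{gl}_i$. The first condition says that $f$ depends only on the matrix $Z=(z_{a,b})_{a\leq i<b\leq L}$. For a suitable Borel subalgebra, the second says that $f$ is unchanged when a multiple of a row of $Z$ is added to a later row. The algebra of such invariants is generated by the minors of $Z$ on the rows $1,\dots,p$, for $p\geq1$ (see \cite[Section 13]{Gr}). Thus, if $f$ has degree $k$ in the first row $Z_1$, it is a linear combination of products of $k$ minors.

If $i=n$, then $f$ is a multiple of $z_{1,n+1}^k$, and $k\leq m\omega_n(\varepsilon_1^\vee)=m$. Since $1$ and $z_{1,n+1}$ lie in $F(\omega_n)$, we are done.

Let $i<n$. Then $1$ and the minors lie in $F(\omega_i)$, which settles the case $k\leq m$. Suppose that $k>m$. All elements of $F(m\omega_i)$ have degree at most $m$ in $z_{1,L}$, and this space is stable under $SO_{N-2i}$ acting on the columns of $Z$. So $f(Z_1+tw,Z_2,\dots,Z_i)$ has degree at most $m$ in $t$ for every isotropic $w$. By homogeneity, $f(w+tZ_1,Z_2,\dots,Z_i)$ is divisible by $t^{k-m}$. In other words, $f$ vanishes to order at least $k-m$ along the zero set of $\phi=\phi_i(Z_1,Z_1)$. This quadric is irreducible since $N-2i\geq3$. Hence $f=\phi^{k-m}f'$, where $f'$ is again invariant and has degree $2m-k$ in $Z_1$. By Lemma~\ref{minors} we conclude that $f\in F(\omega_i)^{k-m}F(\omega_i)^{2m-k}$.\qed

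\subsection{}
In \cite[Lemma 4.4]{BK} the conjecture is reduced to statements which include $S(\bD,3\omega_i)=S(\bD,\omega_i)+S(\bD,2\omega_i)$. This identity does not hold in general.

\begin{example}
Let $n=i=8$, so that $L=9$ and all Dyck paths are of type 2. We abbreviate a pair $(a,b)$ to $ab$. Let $\bs$ be the indicator vector of
$$\{23,45,56,78\}\cup\{13,24,68,79\}\cup\{37\}\subset\Delta_1\cup\Delta_2\cup\Delta_4.$$
A Dyck path with two of these cells on $\Delta_1$ contains $45$ and $56$, and then it has none of them on $\Delta_2$. A Dyck path with two of them on $\Delta_2$ contains $13,24$ or $68,79$, and then it misses $37$. Hence $\bs\in S(\bD,3\omega_8)$.

There are Dyck paths whose pairs of rows on $\Delta_4,\Delta_3,\Delta_2,\Delta_1$ are
$$(12,12,12,12),\quad(13,13,13,23),\quad(23,23,23,23),\quad(23,23,23,34),\quad(23,23,34,45).$$
They meet the support of $\bs$ in the triples
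$$\{13,23,24\},\quad\{13,23,37\},\quad\{23,24,37\},\quad\{24,37,45\},\quad\{37,45,56\}.$$
The symmetry $(a,b)\mapsto(10-b,10-a)$ gives four more triples. Suppose that $\bs=\bt+\bt'$ with $\bt\in P(\bD,\omega_8)$ and $\bt'\in P(\bD,2\omega_8)$. Then $\bt$ has sum $1$ on each of the nine triples. The first four give $t_{13}=t_{24}=t_{37}$ and $t_{23}=t_{45}=1-2t_{37}$, and likewise for the mirror images. The fifth then gives $t_{37}=1/3$. So $\bt=\bs/3$, which is not a lattice point.
\end{example}

\section{Favourable modules}\label{sec7}

\subsection{}
Following \cite{FFLF}, the module $V(\lambda)$ is called \emph{favourable} if, for some ordered basis of $\lie n^-$ and some homogeneous monomial order, two conditions hold. The set $\es(\lambda)$ is the set of lattice points of a normal polytope, and for all $k\geq1$ its $k$--fold Minkowski sum has $\dim\bu(\lie n^-)v_\lambda^{\otimes k}$ elements. The next statement completes the proof of Theorem A.

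\begin{thm}
Let $\lie g$ be of type $\tt B_n$ or $\tt D_n$, and let $m_0$ be the integer of Corollary~\ref{crit} for the order \eqref{order}. Then $V(m_0\lambda)$ is favourable for every $\lambda\in P^+$.
\end{thm}
\begin{proof}
Put $\mu=m_0\lambda$. The polytope $P(\mu)$ is normal and its lattice points form $\es(\mu)$. The $k$--fold Minkowski sum of $\es(\mu)$ is therefore the set of lattice points of $kP(\mu)=P(k\mu)$. By Theorem~\ref{mainpoly} it has $\dim V(k\mu)$ elements, and $V(k\mu)\cong\bu(\lie n^-)v_\mu^{\otimes k}$.
\end{proof}

By the main theorem of \cite{FFLF}, the degenerate flag variety in $\mathbb P(\gr V(m_0\lambda))$ is consequently projectively normal and arithmetically Cohen--Macaulay, and it degenerates flatly to the toric variety of $P(m_0\lambda)$.

\begin{thebibliography}{99}

\bibitem{BD} T.~Backhaus and C.~Desczyk, \emph{PBW filtration: Feigin--Fourier--Littelmann modules via Hasse diagrams}, J. Lie Theory \textbf{25} (2015); arXiv:1407.7366.

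\bibitem{BK} T.~Backhaus and D.~Kus, \emph{The PBW filtration and convex polytopes in type $\tt B$}, J. Pure Appl. Algebra \textbf{223} (2019). Numbering as in arXiv:1504.06522.

\bibitem{BrK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{BGT} W.~Bruns, J.~Gubeladze and N.~V.~Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997).

\bibitem{CHV} A.~Conca, J.~Herzog and G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996).

\bibitem{EFFS} S.~P.~V.~Enugandla, X.~Fang, G.~Fourier and C.~Steinert, \emph{Dynkin abelianisations of flag varieties}, preprint, 2024.

\bibitem{FFLA} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups \textbf{16} (2011), 71--89.

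\bibitem{FFLC} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

\bibitem{FFLF} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups \textbf{22} (2017).

\bibitem{Fou} G.~Fourier, \emph{Makhlin polytopes are Demazure string polytopes}, arXiv:2608.23431.

\bibitem{GG} A.~A.~Gornitskii, \emph{Essential signatures and canonical bases of irreducible representations of the group $G_2$}, Math. Notes \textbf{97} (2015).

\bibitem{GD} A.~A.~Gornitskii, \emph{Essential signatures and canonical bases for irreducible representations of $D_4$}, arXiv:1507.07498.

\bibitem{GBD} A.~A.~Gornitskii, \emph{Essential signatures and monomial bases for $B_n$ and $D_n$}, arXiv:1611.07381.

\bibitem{Gr} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

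\bibitem{Kn} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{LT} N.~Lauritzen and J.~F.~Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem{Mak} I.~Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebr. Comb. \textbf{2} (2019), 305--322.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{St} C.~Steinert, \emph{Reflexivity of Newton--Okounkov bodies of partial flag varieties}, arXiv:1902.07105.

\end{thebibliography}
\end{document}
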